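\documentclass{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand\bA{\mathbb A}
\newcommand\bC{\mathbb C}
\newcommand\bH{\mathbb H}
\newcommand\bP{\mathbb P}
\newcommand\bQ{\mathbb Q}
\newcommand\bZ{\mathbb Z}
\newcommand\ba{\mathbf a}
\newcommand\bb{\mathbf b}
\newcommand\br{\mathbf r}
\newcommand\cE{\mathcal E}
\newcommand\cN{\mathcal N}
\newcommand\cO{\mathcal O}
\newcommand\cV{\mathcal V}
\newcommand\cX{\mathcal X}
\newcommand\cZ{\mathcal Z}
\newcommand\oM{\overline M}
\newcommand\tX{\widetilde X}
\DeclareMathOperator\vol{vol}
\DeclareMathOperator\ord{ord}
\DeclareMathOperator\mult{mult}
\DeclareMathOperator\Res{Res}
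\DeclareMathOperator\Proj{Proj}
\DeclareMathOperator\Gal{Gal}

\title{Growth of kappa numbers on KSBA spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  We prove that, in every dimension, the intersection numbers of kappa
  classes on the compactified moduli spaces of varieties of general
  type of volume at most $v$ are bounded by $v^{Cv}$, and that this
  order of growth is attained. We also bound these numbers,
  independently of the Cartier index, on every KSBA component whose
  general member is normal.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The intersection numbers of Mumford's kappa classes \cite{Mum83} on
$\oM_g$ are determined by the Witten--Kontsevich theorem
\cite{Wit91,Kon92}. Their size is a separate question, and the answer
is that they grow factorially. Up to normalization, the number
\[
  V_g=\frac1{(3g-3)!}\int_{\oM_g}\kappa_1^{3g-3}
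\]
is the Weil--Petersson volume. By the work of Penner, Grushevsky and
Schumacher--Trapani \cite{Pen92,Gru01,ST01}, it lies between
$c^g(2g)!$ and $C^g(2g)!$. Mirzakhani and Zograf \cite{MZ15} refined
this to an asymptotic expansion.

Responding to a proposal of Donaldson \cite{Don20}, Alexeev
\cite{Ale23,Ale26} defined the classes
$\kappa_r=f_*(K_f+D)^{d+r}$ on the KSBA spaces of $d$-dimensional
stable pairs. Their integrals over the irreducible components are new
invariants, which we call the \emph{kappa numbers}. They have been
computed in special cases \cite{Ale23,Ale26,Han26}. In general, one
knows when they are positive \cite{PX17,Ale26}, and
Codogni--Patakfalvi--Tasin \cite{CPT25} bounded the top power of
$\kappa_1$ from below. For canonically polarized manifolds this power
is again the Weil--Petersson volume \cite{SSW20}. We are not aware of
a published upper bound in terms of the volume $(K_X+D)^d$ for any
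$d\ge2$.

The estimates for curves rest on the following facts.
\begin{enumerate}
\item The moduli space is irreducible and its dimension is known.
\item There are cell decompositions and recursions for the integrals.
\item Stable curves are Gorenstein, and $\omega^{\otimes3}$ embeds all
  of them.
\end{enumerate}
None of these is available for $d\ge2$. We show that the factorial law
holds all the same.

\smallskip

Fix $d$ and a positive integer $N$. Let $\cZ(v)$ be the set of
irreducible components of the KSBA spaces of volume at most $v$ whose
general member is either a canonical model of general type, of any
index, or a normal pair with weights in $\frac1N\bZ$ and with
$N(K_X+D)$ Cartier. Nothing is assumed about the degenerate
members. Theorem~\ref{thm:total} states that
\[
  \sum_{Z\in\cZ(v)}\ \sum_{r_1+\dots+r_\ell=\dim Z}\
  \int_Z\kappa_{r_1}\cdots\kappa_{r_\ell}\ \le\ v^{Cv}
  \qquad(v\ge2),
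\]
where $r_i\ge1$ and $C$ depends only on $d$ and $N$. This is sharp up
to the value of $C$. Indeed, for the total volume and $v\gg0$ we obtain
\[
  v^{cv}\ \le\ \sum_{Z\in\cZ(v)}\int_Z e^{\kappa_1}\ \le\ v^{Cv}
\]
with $c>0$. In particular, this applies to the closures of Gieseker's
moduli spaces of surfaces. The same proof bounds the Weil--Petersson
volumes of moduli spaces of polarized Calabi--Yau manifolds; see
Corollary~\ref{cor:cy}.

Theorem~\ref{thm:component} treats an arbitrary component $Z$ whose
general member $(X,D)$ is normal, with weights in a fixed DCC set. It
gives
\[
  \int_Z\kappa_{r_1}\cdots\kappa_{r_\ell}\le v^{C(v+\rho)},
\]
where $\rho$ is the rank of the group of Weil divisors on a very
general $X$ modulo algebraic equivalence. The Cartier index does not
enter, although it is unbounded for bounded $v$ and $\rho$. For
example, weighted blowups of $\bP^2$ with four lines give pairs with
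$\rho=2$ and volumes $1-\frac1{ab}$; see \cite[\S1]{HMX18}.

\smallskip

Explicit bounds for moduli spaces usually come from elimination theory
on a Chow variety, as in Catanese's estimate \cite{Cat92} for the
number of components. There, the number of variables is a higher power
of $v$, and it appears in the exponent. In Section~\ref{sec:models} we
represent $X$ by a hypersurface whose degree and sectional genus are
$O(v)$. We then recover its equation from a plane section and $O(v)$
further parameters, by formulas of polynomial degree.

In Section~\ref{sec:strata} we stratify these hypersurfaces by iterated
discriminants, following Zariski \cite{Zar79}, and show that $Z$ is
dominated by a finite cover of a stratum. The deformation argument is
modeled on that of Hacon--McKernan--Xu \cite{HMX18}, with explicit
strata in place of Noetherian induction. The degree of the cover is
controlled by Lemma~\ref{lem:valuations}, which bounds the number of
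conjugates of a relevant valuation, however many blowups it takes to
extract it.

In Section~\ref{sec:bounds} we compare the kappa classes with the
hyperplane class of the stratum and prove the upper bounds.
Section~\ref{sec:example} contains the lower bound.

We obtain the order of growth of the kappa numbers, not a formula for
them. We do not treat psi classes or components with a non-normal
general member, and we do not know whether the term $\rho$ can always
be removed.

\smallskip

We work over $\bC$. The letter $C$ denotes a positive constant which
depends only on the data declared to be fixed and may change from line
to line.

\section{Definition of kappa numbers}

\subsection{Kappa numbers}

We follow \cite{Kol23} and \cite{Ale26}. Let $SP(\ba,d,v)$ be the
projective coarse moduli space of $d$-dimensional stable pairs
$(X,D=\sum_{i=1}^na_iD_i)$ of volume $v$, with rational weights
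$0<a_i\le1$ and nonzero divisors $D_i$. We allow $n=0$. By
\cite{Ale26}, it carries operational classes $\kappa_r$ whose pullbacks
to the base of a stable family $f$ are $f_*(K_f+D)^{d+r}$.

\begin{definition}
  Let $Z$ be a reduced irreducible component of $SP(\ba,d,v)$, and let
  $\br=(r_1,\dots,r_\ell)$ be a partition of $\dim Z$. Put
  \[
    \kappa_\br(Z)=\deg\bigl(\kappa_{r_1}\cdots\kappa_{r_\ell}\cap[Z]\bigr).
  \]
\end{definition}

The integral over the corresponding reduced stack is obtained by
dividing by the order of the generic automorphism group. So our upper
bounds hold for it too.

Let $f\colon(X,D)\to W$ be a stable family with normal generic fiber
over a smooth projective variety. We use two facts about it. First,
$K_f+D$ is nef \cite[Theorem~2.13]{PX17}; hence $\kappa_\br(Z)\ge0$.
Second, $(X,D+f^*G)$ is log canonical for every smooth divisor $G$ on
an open subset of $W$ \cite[4.54--4.55]{Kol23}.

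\subsection{Standard results}

\begin{theorem}\label{thm:known}
  Fix $d$, a DCC set $I\subset(0,1]\cap\bQ$, and an integer $N\ge1$.
  \begin{enumerate}
  \item There is an integer $c_0$ such that
    $|\lfloor c_0(K_X+D)\rfloor|$ is birational for every normal
    stable pair of dimension $d$ with weights in $I$.
  \item There is a multiple of $K_X+D$, depending only on $d$ and $N$,
    which is base point free for every normal stable pair of dimension
    $d$ with $N(K_X+D)$ Cartier.
  \item Let $(Y,\Delta)$ be projective and log smooth over a smooth
    variety $T$, with rational coefficients in $[0,1]$. Suppose that
    one fiber $(Y_0,\Delta_0)$ is of log general type and has a log
    canonical model. Then $(Y,\Delta)$ has a log canonical model over
    $T$. It is a stable family whose fibers are the log canonical
    models of the fibers. For divisible $u$, all sections of
    $u(K_{Y_0}+\Delta_0)$ extend to a neighborhood of $Y_0$.
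  \end{enumerate}
\end{theorem}

Part (1) is \cite[Theorem~1.3]{HMX14}, and (2) is the main theorem of
\cite{Fuj09}. Part (3) is \cite[Theorem~1.2 and Corollary~1.4]{HMX18},
combined with \cite[4.57]{Kol23} for stability. As shown in
\cite{HMX18}, its hypothesis implies that $(Y_0,\Delta_0)$ has a good
minimal model.

The \emph{degree} of a closed subset of a projective space is the sum
of the degrees of all its irreducible components.

\begin{lemma}[B\'ezout]\label{lem:bezout}
  Let $W$ be a closed subset of dimension at most $s$.
  \begin{enumerate}
  \item A subset cut out in $W$ by any number of forms of degree at
    most $P$ has degree at most $P^s\deg W$.
  \item The same bound holds for the closure of the image of $W$ under
    a rational map given by forms of degree $P$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  Assume that $W$ is irreducible. For (1), intersect $W$ with one form
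  which does not vanish on it, if there is one, and use induction on
  the dimension. For (2), cut $W$ by general hyperplanes until the map
  is generically finite, and apply (1) to the pullbacks of general
  hyperplanes.
\end{proof}

\section{Hypersurface models}\label{sec:models}

\subsection{Presentations}

For a normal projective variety $X$, let $\rho(X)$ be the rank of the
group of Weil divisors modulo algebraic equivalence. If
$x=(x_1,\dots,x_d)$ is a transcendence basis of $\bC(X)$, let $X_x$ be
the normalization of $\bP^d$ in $\bC(X)$. We identify prime divisors on
birational models with their valuations.

\begin{definition}\label{def:presentation}
  A \emph{presentation} of a normal stable pair $(X,D)$ is a system of
  generators $x_1,\dots,x_d,y$ of $\bC(X)$, with $x$ a transcendence
  basis and $y\ne0$, such that $y$ vanishes along every prime divisor
  of $X_x$ which is a component of $D$ or is exceptional over $X$.

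  Let $F(x,y)=0$ be the irreducible equation relating the generators.
  We denote by $e$ its degree, by $g$ the geometric genus of a general
  plane section of $(F=0)\subset\bP^{d+1}$, and by $k$ the number of
  prime divisors of $X$ which are exceptional over $X_x$.
\end{definition}

On the curve lying over a general line of $\bP^d$, the function $y$ has
degree at most $e$. So it vanishes along at most $e$ prime divisors of
$X_x$.

\begin{proposition}[Existence of small presentations]\label{prop:presentation}
  Fix $d$ and a DCC set $I$. Every normal stable pair of volume $v$
  with weights in $I$ has a presentation with
  \[
    2\le e\le Cv,\qquad g\le Ce,\qquad k\le\rho(X)+e.
  \]
  If $N$ is also fixed and $N(K_X+D)$ is Cartier, one can take $k=0$.
\end{proposition}

\begin{proof}
  Put $L=K_X+D$. We work on a log resolution $\mu\colon\tX\to X$, which
  we blow up further whenever necessary. For a divisor $A$ on $\tX$,
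  write $A\preceq L$ if $CL-\mu_*A$ is $\bQ$-linearly equivalent to an
  effective divisor. This implies $\vol(A)\le Cv$. Clearly
  $K_{\tX}\preceq L$.

  By Theorem~\ref{thm:known}(1), there is a free divisor
  $H_0\le c_0\mu^*L$ defining a birational morphism. In particular,
  $v\ge1/C$. The class $K_{\tX}+(d+1)H_0$ is effective, since it is the
  ramification divisor of a general projection to $\bP^d$. As
  $D=L-K_X$ and the weights are bounded below, the reduced strict
  transform of $D$ is $\preceq L$. Moreover,
  \begin{equation}\label{eq:h0}
    h^0(A)\le h^0(A+H_0)\le\vol(A+H_0)+d\le Cv
  \end{equation}
  for every effective $A\preceq L$, because $|A+H_0|$ is birational.

  \emph{Step 1. There is a free divisor $H\preceq L$ with
    $H^d\ge\max(2,v/C)$.} If $NL$ is Cartier, take the pullback of
  twice the multiple of $L$ given by Theorem~\ref{thm:known}(2). In
  general, we use an argument of K\"uchle \cite{Kuc96}. Let
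  $p_1,\dots,p_q$ be general points, where $q=\lceil v\rceil$. We claim
  that every irreducible curve $\Sigma$ satisfies
  \[
    2c_0\,\mu^*L\cdot\Sigma\ge\sum_i\mult_{p_i}\Sigma.
  \]
  If $\Sigma$ contains at most one of the points, this follows from
  $H_0\le c_0\mu^*L$. Otherwise, let it contain exactly
  $p_1,\dots,p_s$, with the smallest multiplicity at $p_s$. Since
  $s-1<v$, some effective $\bQ$-divisor equivalent to $\mu^*L$ has
  multiplicity at least $1$ at $p_1,\dots,p_{s-1}$. By generality it can
  be chosen to miss $p_s$, so it does not contain $\Sigma$. Intersecting
  it with $\Sigma$ proves the claim.

  Put $c=2dc_0+1$. By Kawamata--Viehweg vanishing on the blowup of the
  points $p_i$, the divisor $A=K_{\tX}+\lceil c\mu^*L\rceil\preceq L$
  separates them. The moving part of $|A+H_0|$ is therefore birational
  and has degree at least $q-d$. Let $H$ be twice this moving part.

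  \emph{Step 2. The generators.} Define $x\colon\tX\to\bP^d$ by $d+1$
  general sections of $H$. Let $\Gamma$ be the sum of the prime divisors
  along which $y$ is required to vanish. We may assume that $\Gamma$ is
  smooth. Then $\Gamma\preceq L$, and $H$ is nef and big on each of its
  components. Hence
  \[
    H^i(K_{\tX}+\Gamma+jH)=0\qquad(i,j>0).
  \]
  Put $B=K_{\tX}+\Gamma+(d+2)H$, and let $\Sigma$ be the curve over a
  general line. By the Koszul complex, $H^0(B)\to H^0(B|_\Sigma)$ is
  surjective. The divisor $B|_\Sigma=K_\Sigma+(\Gamma+3H)|_\Sigma$ is
  very ample. Since $B-\Gamma$ is effective, $B$ has a section
  $s_1\ne0$ vanishing on $\Gamma$. Let $s_0$ be a general section, and
  put $y=s_1/s_0$. Every component of $\Gamma$ meets $\Sigma$, so $s_0$
  does not vanish along it, and $y$ does. Also, $y$ separates the points
  of a general fiber of $x$. Thus $(x,y)$ is a presentation.

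  \emph{Step 3. The estimates.} Let $H'$ be the pullback of the
  hyperplane class of $\bP^{d+1}$. Then $H'\le H+B\preceq L$, so
  \[
    H^d=\deg_yF\le e=(H')^d\le Cv.
  \]
  Let $\Sigma'$ be the preimage of a general plane. As in Step~2,
  $H^0(K_{\tX}+dH')$ surjects onto $H^0(K_{\Sigma'}+H')$. By
  \eqref{eq:h0} and Step~1, $g\le Cv\le Ce$.

  Let $b$ be the number of divisors on $\tX$ which are exceptional over
  both $X$ and $X_x$. The $k+b$ divisors exceptional over $X_x$ are
  numerically independent, and at most $b+e$ divisors are exceptional
  over $X$. So $k+b\le\rho(\tX)\le\rho(X)+b+e$. In the Cartier case $x$
  is a finite morphism on $X$, and $k=0$.
\end{proof}

\subsection{Adjoint polynomials}

In this subsection $x$ is a single variable and $e\ge2$. Let $T_b$ be
the set of polynomials $f(x,y)$ of degree $e$, with the coefficient of
$y^e$ equal to $1$, whose discriminant $\Delta(x)$ has degree $e(e-1)$
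and exactly $b$ distinct roots. The condition on the degree says that
the curve $(f=0)$ is transverse to the line at infinity.

Let $G(x,y)$ have degree at most $e$ and $\deg_yG<e$. We call $G$
\emph{adjoint} to $f$ if the form $G\,dx/f_y$ is regular on the
normalization of the affine curve $(f=0)$.

\begin{lemma}\label{lem:adjoint}
  \leavevmode
  \begin{enumerate}
  \item The derivative of a holomorphic arc $f_t$ in $T_b$ is adjoint to
    $f_t$.
  \item There is a matrix $\Lambda(f)$, whose entries are polynomials of
    degree at most $e^C$ in the coefficients of $f$, such that for all
    $f\in T_b$ a polynomial $G$ is adjoint to $f$ if and only if
    $\Lambda(f)G=0$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  Let $Q$ be the monic squarefree part of $\Delta$, and put $h=QG/f_y$.
  Then $G$ is adjoint exactly when $h$ vanishes at all points of the
  normalization which lie over the roots of $Q$.

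  (1) The roots $\xi(t)$ of $Q$ are holomorphic in $t$. Near such a
  root, each branch of $y$ is a holomorphic function of $t$ and
  $(x-\xi(t))^{1/r}$ for some $r$. So the Puiseux exponents of
  $\partial y/\partial t=-(\partial f/\partial t)/f_y$ are greater than
  $-1$.

  (2) By the subresultant formula for $\gcd(\Delta,\Delta')$, the
  coefficients of $Q$ are quotients of polynomials of degree at most
  $e^C$ in those of $f$, with a denominator which is nowhere zero on
  $T_b$. Use $Q$ as a local coordinate at each of its roots, and put
  \[
    \theta=\frac Q{Q'}\frac d{dx},\qquad \Xi=\prod_\alpha(\theta-\alpha).
  \]
  Here $\alpha$ runs over the rational numbers in $(0,e^2]$ with
  denominator at most $e$. There are at most $e^4$ factors, and
  $\theta Q^\alpha=\alpha Q^\alpha$. Write $\Xi h=\sum_{i<e}c_i(x)y^i$.

  If $G$ is adjoint, all exponents of $\Xi h$ exceed $e^2$. Then
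  $\Xi h/Q^{e^2}$ is integral near the roots of $Q$, so
  $\Delta c_i/Q^{e^2}$ is regular there. Since $\deg\Delta<e^2$, all
  $c_i$ vanish at these roots. If $G$ is not adjoint, some expansion of
  $h$ has a term with exponent at most $0$. This term survives in
  $\Xi h$, so the $c_i$ do not all vanish at the corresponding root.

  Now $c_i=N_i/(Q'\Delta)^M$ with $M\le e^C$. The polynomials $N_i$ are
  linear in $G$ and have degree at most $e^C$ in $x$ and in the
  coefficients of $f$ and $Q$. We have shown that $G$ is adjoint if and
  only if $Q\Delta^M$ divides every $N_i$. Dividing with remainder and
  clearing denominators gives $\Lambda$.
\end{proof}

\subsection{Hypersurfaces of small sectional genus}

Let $\bH_e$ be the projective space of hypersurfaces of degree $e\ge2$
in $\bP^{d+1}$. We extend a plane section order by order, as in the
theory of deformations of negative weight \cite{Pin74}.

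\begin{proposition}\label{prop:envelope}
  Fix $d$ and $\gamma>0$. There is a closed subset $\cE_e\subset\bH_e$
  with
  \[
    \dim\cE_e\le Ce,\qquad \deg\cE_e\le e^{Ce}
  \]
  which contains every integral hypersurface whose general plane section
  has geometric genus at most $\gamma e$.
\end{proposition}

\begin{proof}
  Integral plane curves of degree $e$ and geometric genus $g$ lie in the
  Severi variety, which has dimension $3e+g-1$ \cite{Har86}. By
  \cite[Theorem~1.6]{FM10}, its degree is a sum over certain graphs with
  $e$ ordered vertices and $e+g-1$ edges of weights less than $e$. A
  graph contributes the product of the squared weights times a number of
  markings, which is at most $(3e+g-1)!$. Thus the union $\mathcal S$ of
  the Severi varieties with $g\le\gamma e$ has dimension at most $Ce$
  and degree at most $e^{Ce}$. This settles the case $d=1$.

  In general, put $z=(x_2,\dots,x_d)$ and write
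  \[
    F=\sum_\alpha F_\alpha(x_1,y)z^\alpha,\qquad
    f_z=F(x_1,z,y),\qquad f=F_0.
  \]
  Here $F_\alpha$ belongs to the space $R_{|\alpha|}$, where $R_j$
  consists of the polynomials of degree at most $e-j$. Let $\Sigma_b$ be
  the set of those $F$ for which $f$ is irreducible of genus at most
  $\gamma e$, and $f_z\in T_b$ for all $z$ near $0$. A general
  projective transformation moves any hypersurface in the statement into
  some $\Sigma_b$ with $b\le e^2$. So it suffices to cover a dense subset
  of each $\Sigma_b$ by a closed set of the required size.

  For $F\in\Sigma_b$, Lemma~\ref{lem:adjoint} gives
  $\Lambda(f_z)\sum_iz_i\,\partial F/\partial z_i=0$. The coefficient of
  $z^\alpha$ in this identity is an equation
  \begin{equation}\label{eq:recursion}
    \Lambda(f)F_\alpha=\Phi_\alpha\qquad(\alpha\ne0).
  \end{equation}
  Each term of $\Phi_\alpha$ is a polynomial of degree at most $e^C$ in
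  $f$ times a product of coefficients of
  $F_{\beta_1},\dots,F_{\beta_p}$, where $p\ge2$, $\beta_i\ne0$ and
  $\sum\beta_i=\alpha$.

  If $G\in R_j$ is adjoint to $f$, the form $G\,dx_1/f_y$ has order at
  least $j-3$ at each of the $e$ points at infinity. Hence the kernel of
  $\Lambda(f)$ on $R_j$ has dimension at most $Ce$, and it is zero for
  $j>J:=3+2\gamma$. For $1\le j\le J$, choose a general linear map
  $\pi_j$ from $R_j$ to a space of dimension $Ce$. For $j>J$, put
  $\pi_j=0$. Then $(\Lambda(f),\pi_j)$ is injective on $R_j$ for $F$ in a
  dense subset of $\Sigma_b$. Taking general constant combinations of
  its rows, we obtain square matrices $M_j(f)$ such that
  $\delta=\prod_{j=1}^e\det M_j$ is nonzero on a dense subset of
  $\Sigma_b$.

  On this subset, \eqref{eq:recursion} expresses every $F_\alpha$
  through $f$ and the vectors $\pi_{|\beta|}(F_\beta)$ with
  $1\le|\beta|\le J$. These vectors have at most $Ce$ coordinates in all.
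  Choose $2\le P\le e^C$ so that $\delta$ and the entries of $\Lambda$
  and $\delta M_j^{-1}$ have degree at most $P/2$. Then
  \[
    F_\alpha=p_\alpha/\delta^{2|\alpha|-1},\qquad
    \deg p_\alpha\le(2|\alpha|-1)P
  \]
  for polynomials $p_\alpha$ in these parameters. Indeed, by induction
  each product of $F_{\beta_i}$ in $\Phi_\alpha$ can be written with
  denominator $\delta^{2|\alpha|-2}$ and numerator of degree at most
  $(2|\alpha|-2)P$, because it has at least two factors. Its coefficient
  and the matrix $M_{|\alpha|}^{-1}$ add one factor $\delta$ to the
  denominator and at most $P$ to the degree.

  So a dense subset of $\Sigma_b$ lies in the image of
  $\mathcal S\times\bA^{Ce}$ under a rational map of degree at most
  $e^C$. Apply Lemma~\ref{lem:bezout}(2).
\end{proof}

From now on, $\gamma$ is the constant in the inequality $g\le Ce$ of
Proposition~\ref{prop:presentation}.

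\section{Equisingular strata}\label{sec:strata}

\subsection{Iterated discriminants}

For $F(x_1,\dots,x_d,y)\in\bH_e$ with $\deg_yF\ge1$, define polynomials
$Q_j,P_j\in\bC[x_1,\dots,x_j]$ by descending induction. Put
\[
  Q_d=F(x,0)\Res_y(F,F_y),\qquad P_j=x_j(x_j-1)Q_j.
\]
Let $Q_{j-1}$ be the first principal subresultant coefficient of $P_j$
and $\partial P_j/\partial x_j$, with respect to $x_j$, which is not
identically zero. Call $F$ \emph{prepared} if $Q_d\ne0$ and every $P_j$
contains the monomial $x_j^{\deg P_j}$. The equation of a presentation
becomes prepared after a linear change of $x$: change $x_1,\dots,x_j$
successively for $j=d,\dots,1$.

The \emph{type} of a prepared $F$ consists of $\deg_yF$, the degrees of
the $P_j$, and the indices of the subresultants. The $P_j$ have degree
at most $e^C$, both in $x$ and in the coefficients of $F$. So there are
at most $e^C$ types, and the polynomials of a given type form an open
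subset of a set cut out by equations of degree at most $e^C$.

\begin{definition}
  A \emph{stratum} is an irreducible component $S$ of the set of
  prepared polynomials of a given type in $\cE_e$.
\end{definition}

By Proposition~\ref{prop:envelope} and Lemma~\ref{lem:bezout}(1),
\begin{equation}\label{eq:strata}
  \dim S\le Ce,\qquad \sum_S\deg\overline S\le e^{Ce}.
\end{equation}

\subsection{Simultaneous compactification}

Consider a family of prepared polynomials of one type over a smooth
variety $T$. Put $U_0=T$ and
\[
  U_j=(P_1\cdots P_j\ne0)\subset T\times\bA^j,\qquad
  U=(F=0)\subset U_d\times\bA^1.
\]
Over $U_{j-1}$, the number of distinct roots of $P_j$ is constant and at
least $2$, so these roots form a finite \'etale cover. The map $U\to U_d$
is finite \'etale, and $x_1,\dots,x_d,y$ are units on $U$. The following
construction is a version of those in \cite{BP96,AdJ97}.

\begin{lemma}\label{lem:compactification}
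  \leavevmode
  \begin{enumerate}
  \item One has $U=Y\setminus E$, where $(Y,E)$ is projective and log
    smooth over $T$ and $x$ extends to a morphism $Y\to\bP^d$.
  \item Let $T$ be the spectrum of an algebraically closed field of
    characteristic $0$. Then $U$ has a finite \'etale cover on which all
    $P_j$ split, with a toroidal compactification $(Y',E')$ such that
    $K_{Y'}+E'$ is generated by the forms
    \[
      d\log(x_1-\alpha_1)\wedge\dots\wedge d\log(x_d-\alpha_d),
      \qquad\alpha_j\text{ a root of }P_j.
    \]
  \end{enumerate}
\end{lemma}

\begin{proof}
  Let $V$ be smooth and affine over $T$, and let $Y\supset V$ be a normal
  compactification, projective over $T$, with boundary divisor $E$. We
  use three operations.
  \begin{enumerate}
  \item[(a)] Normalize $Y$ in a finite \'etale cover of $V$.
  \item[(b)] Take the normalized blowup of a fractional ideal generated
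    by units on $V$.
  \item[(c)] Let $\alpha_1,\dots,\alpha_p$ be functions on $V$ whose
    differences are units. Together with $\infty$ they define a map
    $V\to M_{0,p+1}$. If it extends to $Y\to\oM_{0,p+1}$, pull back the
    universal curve. This compactifies
    $(V\times\bA^1)\setminus\bigcup_i(x=\alpha_i)$.
  \end{enumerate}
  The cross-ratios $c$ embed $\oM_{0,p+1}$ in a product of projective
  lines. So the map in (c) extends after applying (b) to the ideal
  $\prod_c(1,c)$.

  (2) All three operations preserve toroidal pairs. Under (a) and (b),
  $K_Y+E$ pulls back. Under (c), one adds the relative log dualizing
  sheaf, which is generated by the forms $dx/(x-\alpha_i)$. Start with a
  point, apply (a), (b), (c) for the roots of $P_1,\dots,P_d$ in turn,
  and finish with (a) for the cover $U\to U_d$.

  (1) Call $(Y,E)$ equisingular if vector fields on $T$ lift, locally on
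  $Y$, to vector fields tangent to $E$. If $\xi$ is tangent to $E$ and
  $h$ is a unit on $V$, then $\xi(h)/h$ is regular by normality.

  Each operation preserves equisingularity. For (a), check in
  codimension one. For (b), $\xi$ preserves the ideal, so it lifts to the
  blowup and to its normalization, where it preserves the reduced
  preimage of $E$. For (c), only the nodes need attention. There the
  family is $u_1u_2=h$ \'etale locally, with $h$ a unit on $V$, and
  $\xi+(\xi(h)/h)\,u_1\partial/\partial u_1$ is a lift. Equisingularity
  also passes to quotients by finite groups acting over $T$, by
  averaging, and to the functorial log resolution \cite[\S4]{GKK10}.

  Given an equisingular compactification of $U_{j-1}$, apply (a) to the
  $S_p$-cover which orders the $p$ roots of $P_j$. Then apply (b) and
  (c), and divide by $S_p$. The result is an equisingular
  compactification of $U_j$. Finally, apply (a) to $U\to U_d$, apply (b)
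  to $(1,x_1,\dots,x_d)$, and resolve. An equisingular simple normal
  crossing pair is log smooth over $T$.
\end{proof}

\subsection{Essential valuations}

Let $F$ be prepared and irreducible over an algebraically closed field
$K$ of characteristic $0$. For a divisorial valuation $w$ with value
group $\bZ$ and a rational $u$-canonical form $\sigma$, put
$A_w(\sigma)=\ord_w\sigma+u$. Extend $A$ homogeneously to nonnegative
multiples of $w$. It is unchanged when $\sigma$ is pulled back to a
finite extension and $w$ is extended to it.

Call $\sigma$ \emph{logarithmic} if it is regular on $U$ and
$A_w(\sigma)\ge0$ for all $w$. Equivalently, $\sigma$ is a section of
$u(K_Y+E)$. Call a divisorial valuation $w$ of $K(U)$, with value group
$\bZ$, \emph{essential} if some logarithmic form has a pole along it.

Let $w_j$ be the restriction of $w$ to $K(x_1,\dots,x_j)$. It is either
trivial or an integral multiple of a divisorial valuation. Define
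\[
  \nu_j(w)=A_{w_j}(dx_1\wedge\dots\wedge dx_j)
  -A_{w_{j-1}}(dx_1\wedge\dots\wedge dx_{j-1})\in\bZ.
\]

\begin{lemma}\label{lem:valuations}
  For any integers $\nu_1,\dots,\nu_d$, there are at most $e^C$ essential
  valuations $w$ with $\nu_j(w)=\nu_j$ for all $j$.
\end{lemma}

\begin{proof}
  Let $\sigma$ be logarithmic with $A_w(\sigma)<u$. Extend $w$ to the
  cover in Lemma~\ref{lem:compactification}(2). One of the forms $\Omega$
  listed there generates $K_{Y'}+E'$ at the center of $w$, so
  $w(\sigma/\Omega^u)\ge0$. Therefore
  \begin{equation}\label{eq:distance}
    \sum_{j=1}^d\delta_j=A_w(\Omega)<1,
    \qquad\text{where }\delta_j=\nu_j-w(x_j-\alpha_j).
  \end{equation}
  We show that $\delta_j\ge0$, and that for given $w_{j-1}$ and $\nu_j$
  the inequality $\delta_j<1$ leaves at most $\deg P_j$ possibilities
  for $w_j$. As $w_d$ has at most $e$ extensions to $K(U)$, this proves
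  the lemma.

  Suppose that $w_{j-1}$ is trivial. If $w_j$ is trivial, then
  $\nu_j=\delta_j=0$. Otherwise $w_j=c\ord_p$, where $c\ge1$ and $p$ is a
  closed point of the projective $x_j$-line over
  $K(x_1,\dots,x_{j-1})$. If $p=\infty$, then $\nu_j=-c$ and
  $\delta_j=0$. If $p\ne\infty$, then $\nu_j=c$ and $\delta_j\in\{0,c\}$,
  and $\delta_j=0$ only if $p$ is a zero of $P_j$.

  Suppose that $w_{j-1}$ is nontrivial. Let $k_0\subset k_1$ be
  algebraic closures of the residue fields of $w_{j-1}$ and $w_j$; this
  extension has transcendence degree $1$. Fix an embedding of the
  completion of $K(x_1,\dots,x_{j-1})$ into $k_0((t))$, by choosing a
  coefficient field and sending a uniformizer to a power of $t$, so that
  $w_{j-1}=\ord_t$. By the Cohen structure theorem in characteristic
  $0$, it extends to an embedding of $K(x_1,\dots,x_j)$ into $k_1((t))$
  with $w_j=\ord_t$. Write
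  \[
    x_j=\beta+c\,t^\nu+\text{(higher terms)},\qquad c\in k_1\setminus k_0,
  \]
  where $\beta\in k_0((t))$ involves only integral powers $t^i$ with
  $i\le\nu-1$. Modulo $dt$ and the differentials of $k_0$, the leading
  term of $dx_j$ is $t^\nu dc$. Hence $\nu_j=\nu$. Since $c$ is
  transcendental over $k_0$, one has
  \[
    \ord_t\sum_ig_i(x_j-\beta)^i=\min_i(\ord_tg_i+i\nu)
    \qquad\text{for }g_i\in k_0((t)).
  \]
  So $\beta$ and $\nu$ determine $w_j$. The roots of $P_j$ are Puiseux
  series over $k_0$, and they depend only on the fixed embedding. Thus
  $w(x_j-\alpha_j)\le\nu$, that is, $\delta_j\ge0$. If $\delta_j<1$, then
  $\beta$ is the sum of the terms of order at most $\nu-1$ in $\alpha_j$.
  This leaves at most $\deg P_j$ possibilities.
\end{proof}

\subsection{Stable pairs over a stratum}

Let $S$ be a stratum whose general member is irreducible, and let $K$ be
an algebraic closure of $\bC(S)$. Consider $U$ over $K$, and let $\cN$ be
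the set of prime divisors on the normalization of $\bP^d_K$ in $K(U)$.

\begin{definition}\label{def:marking}
  Fix weights $\ba=(a_1,\dots,a_n)$. A \emph{label} is a vector
  $\bb\in\bZ_{\ge0}^n$ with $\ba\cdot\bb\le1$. A \emph{marking of size
    $k$} assigns labels $\bb(w)$ to some of the divisors $w\in\cN$ with
  $w(y)>0$, and to $k$ essential valuations outside $\cN$. Every
  $w\in\cN$ with $w(y)\le0$ receives the label $0$.

  The ring $R$ of the marking consists, in sufficiently divisible degree
  $u$, of the logarithmic forms $\sigma$ with
  $\ord_w\sigma\ge-u\,\ba\cdot\bb(w)$ for all labeled $w$. On $\Proj R$,
  put $D_i=\sum b_i(w)\,w$, the sum being over the labeled valuations
  which are divisors there. The marking is \emph{stable} if
  $(\Proj R,\sum a_iD_i)$ is a stable pair birational to $U$ with log
  canonical ring $R$.

  For $n=0$ we allow one more marking, the \emph{canonical marking}. Its
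  size is $0$, and $R$ is the canonical ring of a smooth projective model
  of $U$.
\end{definition}

A stable marking defines a $K$-point of a KSBA space. We call the closure
of its image the \emph{locus} of the marking. The construction is
equivariant for $\Gal(K/\bC(S))$, so the point is defined over the fixed
field of the stabilizer of the marking.

The Galois group permutes the at most $e$ divisors in $\cN$ with
$w(y)>0$, and it preserves the numbers $\nu_j(w)$. So
Lemma~\ref{lem:valuations} shows that there are countably many markings,
and that the number $q$ of conjugates of a marking of size $k$ satisfies
\begin{equation}\label{eq:orbit}
  q\le e!\,e^{Ck}.
\end{equation}

\begin{proposition}[Deformation along a stratum]\label{prop:deformation}
  Let $(X,D)$ be a normal stable pair with a presentation whose equation
  lies in a stratum $S$. Then $[X,D]$ lies in the locus of a stable
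  marking over $S$ of size at most $k$. If $D=0$ and $X$ has canonical
  singularities, one can take the canonical marking.
\end{proposition}

\begin{proof}
  Let $T$ be a resolution of $S$, with a point $0$ over the given
  equation, and take $(Y,E)$ from Lemma~\ref{lem:compactification}(1).
  After a connected finite \'etale base change, all strata of $(Y,E)$
  have irreducible fibers. Finitely many prime divisors of $X$ are
  exceptional over $Y_0$. Those with log discrepancy $0$ for $(Y_0,E_0)$
  can be extracted by blowing up strata. Perform these blowups on $Y$.

  Let $G$ be a component of $E$. If $G_0$ is a divisor on $X$, let
  $\bb(G)$ be the vector of its multiplicities in $D_1,\dots,D_n$, and
  give $G$ the coefficient $\ba\cdot\bb(G)$. Otherwise give it the
  coefficient $1$. This defines a boundary $\Delta$.

  We claim that $(Y_0,\Delta_0)$ and $(X,D)$ have the same log canonical
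  ring. A divisor meeting $Y_0\setminus E_0$ is a divisor of $X_x$ along
  which $y$ does not vanish. By Definition~\ref{def:presentation}, it is
  a divisor on $X$ which is not in $D$. Since $(X,D)$ is log canonical,
  it follows that sections of $u(K_X+D)$ are sections of
  $u(K_{Y_0}+\Delta_0)$. Conversely, a section of $u(K_{Y_0}+\Delta_0)$
  has an allowed pole along every divisor of $X$ which appears on $Y_0$.
  Any other divisor of $X$ has log discrepancy at least $1$ for
  $(Y_0,E_0)$, so the section is regular along it. This proves the claim.

  Thus $(X,D)$ is the log canonical model of $(Y_0,\Delta_0)$. In
  particular, all divisors of $X$ appear on $Y_0$. By
  Theorem~\ref{thm:known}(3), the log canonical model $\cX\to T$ of
  $(Y,\Delta)$ is a stable family with fiber $X$ over $0$. At the generic
  point of a divisor of $X$, the system $|u(K_{Y_0}+\Delta_0)|$ is free
  and defines a local isomorphism. Its sections extend, so
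  $Y\dashrightarrow\cX$ is a local isomorphism there too. Hence the
  pushforward of $\sum_Gb_i(G)G$ restricts to $D_i$. We obtain a morphism
  from $T$ to the KSBA space which sends $0$ to $[X,D]$.

  It remains to identify the geometric generic fiber. The number
  $\ord_Gy$ is the same on all fibers. So is the property of being
  contracted by $x$, since it is detected by an intersection number.
  Therefore a component $G\in\cN$ with $\ord_Gy\le0$ has $\bb(G)=0$, and
  at most $k$ labeled components lie outside $\cN$. Among the latter,
  those which are not essential impose no condition on the ring and are
  not components of the boundary of the log canonical model. Discarding
  them gives the required marking.

  If $D=0$ and $X$ is canonical, apply Theorem~\ref{thm:known}(3) with
  $\Delta=0$ instead.
\end{proof}

\section{Upper bounds for kappa numbers}\label{sec:bounds}

\subsection{Comparison with the degree of a stratum}

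\begin{proposition}\label{prop:comparison}
  Let $Z$ be the locus of a stable marking over $S$ which has $q$
  conjugates. Then for every partition $\br$ of $m=\dim Z$,
  \[
    \kappa_\br(Z)\le e^{Cm}\,q\,\deg\overline S.
  \]
\end{proposition}

\begin{proof}
  Put $s=\dim S$. Let $K_1$ be the field of definition of the marking; it
  has degree $q$ over $\bC(S)$. By properness of the moduli stack, the
  pair of the marking extends to a stable family $f\colon(X,D)\to W$ over
  a smooth projective variety $W$ whose function field has finite degree
  $q'$ over $K_1$. We may assume that $W\to\overline S$ is a morphism. Let
  $h$ be the pullback of the hyperplane class of $\bH_e$, so that
  $h^s=qq'\deg\overline S$.

  The moduli map $W\to Z$ factors rationally through a model of $K_1$,
  and $h$ is nef and big on its generic fiber. So $h^{s-m}$ has degree at
  least $q'$ on this fiber. By the projection formula,
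  \begin{equation}\label{eq:lower}
    q'\kappa_\br(Z)\le\int_W\kappa_{r_1}(f)\cdots\kappa_{r_\ell}(f)\,h^{s-m}.
  \end{equation}

  Let $\cV\subset\bP^{d+1}\times W$ be the pullback of the universal
  hypersurface, and let $H$ be the hyperplane class of $\bP^{d+1}$. Then
  $\cV$ is flat over $W$, integral, and birational to $X$. Its class is
  $eH+h$, and $K_{\cV/W}=(e-d-2)H+h$. Let $B\subset\cV$ be the Cartier
  divisor cut out by the hyperplane at infinity and by $P_1\cdots P_d$.
  Its class is a combination of $H$ and $h$ with coefficients at most
  $e^C$, and its complement in the generic fiber is $U$.

  Put $L=K_f+D$. We claim that on a common resolution of $X$ and $\cV$,
  \begin{equation}\label{eq:comparison}
    L\le K_{\cV/W}+B.
  \end{equation}
  Let $\sigma$ be a section of $u(K_X+D)$ over an open subset of $W$,
  viewed as a rational $u$-canonical form, and let $w$ be a prime divisor
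  on the normalization of $\cV$. On the generic fiber $\sigma$ is
  logarithmic. So if $w$ is horizontal, $\sigma$ has a pole of order at
  most $u$ along $w$, and no pole unless $w$ lies over $B$. If $w$ is
  vertical, choose locally a smooth divisor $G\subset W$ through the
  generic point of its image. As $(X,D+f^*G)$ is log canonical, $w$ has
  log discrepancy at least $1$ for $(X,D)$, and $\sigma$ is regular along
  $w$. Since the conductor is effective, $\sigma$ is a section of the
  pullback of $u(K_\cV+B)$ to the normalization. For divisible $u$ such
  sections generate $u(K_X+D)$, which proves \eqref{eq:comparison}.

  Thus $P(H+h)-L$ is effective for some $P\le e^C$, and both $L$ and
  $H+h$ are nef. The $\ell$-fold fiber products of $X$ and of $\cV$ over
  $W$ are integral and birational to each other. Denote pullbacks from
  the $i$-th factor by a subscript $i$. The right side of
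  \eqref{eq:lower} equals $h^{s-m}\prod_iL_i^{d+r_i}$. An intersection
  number of nef divisors does not decrease when a factor is replaced by a
  nef divisor exceeding it by an effective one. So this number is at most
  \begin{multline*}
    P^{\ell d+m}\int_{(\bP^{d+1})^\ell\times W}
      h^{s-m}\prod_i(H_i+h)^{d+r_i}(eH_i+h)\\
    \le P^{\ell d+m}e^\ell\prod_i\binom{d+1+r_i}{r_i}\,h^s
    \le e^{Cm}qq'\deg\overline S.
  \end{multline*}
  The last step uses $\ell\le m$ and $\binom{d+1+r}r\le(d+2)^r$.
\end{proof}

\subsection{The main estimates}

\begin{theorem}[A single component]\label{thm:component}
  Fix $d$ and a DCC set $I\subset(0,1]\cap\bQ$, and let $v\ge2$. Let $Z$
  be an irreducible component of $SP(\ba,d,v')$, where $a_i\in I$ and
  $v'\le v$. Suppose that a very general member $(X,D)$ of $Z$ is normal
  and has $\rho(X)\le\rho$. Then for every partition $\br$ of $\dim Z$,
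  \[
    \kappa_\br(Z)\le v^{C(v+\rho)},\qquad C=C(d,I).
  \]
\end{theorem}

\begin{proof}
  By Propositions~\ref{prop:presentation} and~\ref{prop:envelope}, a very
  general member has a presentation whose equation lies in a stratum,
  with $e\le Cv$ and $k\le\rho+e$. By
  Proposition~\ref{prop:deformation}, this member lies in the locus of a
  stable marking of size at most $\rho+e$. The locus is irreducible and
  the member lies on no other component, so the locus is contained in
  $Z$. There are only countably many strata and markings. Hence one of
  these loci equals $Z$. In particular, $\dim Z\le Ce$ by
  \eqref{eq:strata}. Now Proposition~\ref{prop:comparison}, together with
  \eqref{eq:strata} and \eqref{eq:orbit}, gives
  $\kappa_\br(Z)\le e^{C(e+\rho)}$.
\end{proof}

\begin{theorem}[The sum over all components]\label{thm:total}
  Fix $d$ and $N$. Let $\cZ(v)$ be the set of irreducible components of
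  all the spaces $SP(\ba,d,v')$, with $Na_i\in\bZ$ and $v'\le v$, whose
  general member $(X,D)$ is normal and satisfies one of the following
  conditions:
  \begin{enumerate}
  \item $D=0$ and $X$ has canonical singularities;
  \item $N(K_X+D)$ is Cartier.
  \end{enumerate}
  Then for $v\ge2$,
  \[
    \sum_{Z\in\cZ(v)}\ \sum_{\br\vdash\dim Z}\kappa_\br(Z)\le v^{Cv},
    \qquad C=C(d,N).
  \]
\end{theorem}

\begin{proof}
  Argue as in the previous proof, using the last assertions of
  Propositions~\ref{prop:presentation} and~\ref{prop:deformation}. Every
  $Z\in\cZ(v)$ is then the locus of a stable marking of size $0$ over a
  stratum with $e\le Cv$. Different components come from different Galois
  orbits of markings.

  Such a marking has at most $e$ nonzero labels, and the entries of each
  label add up to at most $N$. Since all $D_i$ are nonzero, $n\le Ne$.
  Hence the number of choices of weights and markings over a given
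  stratum, with all conjugates counted, is at most
  \[
    1+\sum_{n\le Ne}N^n\bigl((n+1)^N+1\bigr)^e\le e^{Ce}.
  \]
  This bounds the sum of the numbers $q$ over that stratum. Also,
  $\dim Z\le Ce$, and so $\dim Z$ has at most $2^{Ce}$ partitions, even if
  they are ordered. By Proposition~\ref{prop:comparison} and
  \eqref{eq:strata}, the total is at most
  \[
    \sum_{e\le Cv}e^{Ce}\sum_{S\subset\cE_e}\deg\overline S\le v^{Cv}.
    \qedhere
  \]
\end{proof}

\subsection{Calabi--Yau manifolds}

Let $M$ be an $m$-dimensional irreducible component of the coarse moduli
space of polarized manifolds $(X,A)$, where $X$ is simply connected and
$K_X=0$. The curvature of the Hodge line bundle $\lambda$ is the
Weil--Petersson form, up to a constant factor. Put
$\vol(M)=\int_Mc_1(\lambda)^m$.

\begin{corollary}\label{cor:cy}
  For $v\ge2$, the sum of $\vol(M)$ over all components with $\dim X=d$
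  and $A^d\le v$ is at most $v^{Cv}$, where $C=C(d)$.
\end{corollary}

\begin{proof}
  By effective base point freeness \cite{Fuj09}, $cA$ is free for some
  $c=c(d)$. For smooth $D\in|cA|$, the pair $(X,D)$ is stable and $K_X+D$
  is Cartier. Its small deformations are pairs of the same kind, and they
  determine the polarization because $\operatorname{Pic}X$ is torsion
  free. So these pairs sweep out a component $Z\in\cZ(c^dv)$ with a
  dominant rational map to $M$, and different $M$ give different $Z$.

  Take $W$ and $\cV$ as in the proof of
  Proposition~\ref{prop:comparison}. After enlarging $W$, a resolution of
  $\cV$ is smooth over the complement of a simple normal crossing
  divisor, with unipotent local monodromy. The pushforward of its relative
  canonical sheaf is then the canonical extension of $\lambda$, and it is
  nef \cite{Kaw81}. Its intersection numbers are computed by the curvature
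  form \cite{CKS86,Kol87}, so $q'\vol(M)\le\lambda^mh^{s-m}$, as in
  \eqref{eq:lower}. Moreover, $\lambda$ injects into the pushforward of
  $\omega_{\cV/W}$, which is a direct sum of copies of $\cO_W(h)$. Thus
  $h-\lambda$ is effective and $\lambda^mh^{s-m}\le h^s$. It follows that
  $\vol(M)\le q\deg\overline S$. Sum as in Theorem~\ref{thm:total}.
\end{proof}

\section{An example: products of curves}\label{sec:example}

We check that Theorem~\ref{thm:total} has the correct order in every
dimension, even after division by $(\dim Z)!$.

\begin{theorem}
  For every $d$ and $N$ there are constants $c,C>0$ such that for $v\gg0$,
  \[
    v^{cv}\le\sum_{Z\in\cZ(v)}\frac1{(\dim Z)!}\int_Z\kappa_1^{\dim Z}
    \le v^{Cv}.
  \]
  The lower bound is attained by a single component with a smooth general
  member.
\end{theorem}

\begin{proof}
  The upper bound is contained in Theorem~\ref{thm:total}. Let $X$ be the
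  product of a curve of genus $g\ge3$ and $d-1$ curves of genus $2$. Its
  volume is $d!\,2^d(g-1)$. By the K\"unneth formula for $H^1(T_X)$, all
  small deformations of $X$ are products. So the image of
  $\oM_g\times\oM_2^{\,d-1}$ is an irreducible component $Z$, and the map
  to $Z$ has degree $(d-1)!$.

  By the product formula of \cite{Ale26}, the pullback of $\kappa_1$ is a
  combination of the classes $\kappa_1$ of the factors with positive
  integral coefficients. Hence
  \[
    \frac1{(\dim Z)!}\int_Z\kappa_1^{\dim Z}\ge\frac{V_g\,V_2^{d-1}}{(d-1)!}.
  \]
  By \cite{ST01}, $V_g\ge c_1^g(2g)!$ for some $c_1>0$. Take the largest
  $g$ with $d!\,2^d(g-1)\le v$.
\end{proof}

\end{document}
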